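\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{mainthm}{Theorem~\ref{thm:bound}}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{hypos}[prop]{Hypotheses}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exm}{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\norm}{N}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Kb}{\breve K}
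\newcommand{\Asq}{(A_K^\times/(A_K^\times)^2)_\square}

\title[Class group bounds for $2$-Selmer groups]{A short proof of the class
group bounds for $2$-Selmer groups of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $E$ be an elliptic curve over a number field $K$ with $E(K)[2]=0$.
  Under suitable hypotheses, Barrera Salazar, Pacetti and Tornar\'ia proved
  that its $2$-Selmer rank lies between $n$ and $n+[K:\QQ]$, where $n$ is the
  $2$-rank of a modified class group of the cubic field of $E$. We deduce both
  bounds from a single local statement: every unramified class lies in the
  image of the Kummer map. The proof of this statement is the same in all
  residue characteristics, and no computation with units is needed.
\end{abstract}

\maketitle

\section*{Introduction}

The rational points of an elliptic curve $E$ over a number field $K$ form a
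finitely generated group, whose rank is usually estimated by embedding
$E(K)/2E(K)$ into the $2$-Selmer group $\Sel_2(E)$. Suppose that the curve is
given by
\[
  E: y^2=F(x),
\]
where $F$ is a monic irreducible cubic. The elements of $\Sel_2(E)$ are then
square classes in the cubic field $A_K=K[T]/(F(T))$, and the quadratic
extensions that they define have little ramification. One therefore expects
the size of $\Sel_2(E)$ to be governed by a class group of $A_K$.

Brumer and Kramer \cite{BK} proved an upper bound of this kind, and Schaefer
\cite{Sch96} compared Selmer groups with class groups for general isogenies.
For $K=\QQ$ and $F$ of negative square-free discriminant, Li \cite{Li} obtained
lower and upper bounds that differ by one. Barrera Salazar, Pacetti and
Tornar\'ia \cite[Theorem~2.16]{BPT} extended his result as follows, using a
group $\Cl_*(A_K,E)$ that lies between the narrow and the ordinary class group
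(Definition~\ref{defi:Cl*}).

\begin{mainthm}
  If the number field $K$ and the elliptic curve $E/K$ satisfy
  Hypotheses~\ref{hypo}, then
  \[
    \dim_{\FF_2}\Cl_*(A_K,E)[2]\le\dim_{\FF_2}\Sel_2(E)
    \le\dim_{\FF_2}\Cl_*(A_K,E)[2]+[K:\QQ].
  \]
  For $K=\QQ$, the group $\Cl_*(A_K,E)[2]$ and the root number of $E$ together
  determine the order of $\Sel_2(E)$.
\end{mainthm}

The aim of this article is to give a simpler proof of this theorem. The
original one places the Selmer group between two groups of square classes,
$C_*(E)\subset\Sel_2(E)\subset\tilde C(E)$, and has three main steps.
\begin{enumerate}
\item[(a)] The local Kummer images are shown to consist of unit classes, by a
  case analysis of valuations and by the local results of \cite{BK}.
\item[(b)] At the places above $2$, the units that are squares modulo $4$ are
  classified. Those of square norm are then realized by explicit points of the
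  formal group, or again by means of \cite{BK}.
\item[(c)] The index $[\tilde C(E):C_*(E)]$ is bounded using Dirichlet's unit
  theorem and a study of the signatures of units.
\end{enumerate}
Yoo and Yu \cite{YY} follow the same plan to treat arbitrary number fields, and
it has been adapted to Jacobians in \cite{BPT2} and \cite{Wang}.

We do not use the larger group $\tilde C(E)$, so steps (a) and (c) disappear.
In place of (b) we show that at each finite place $v$ the Kummer image contains
all unramified classes. This amounts to solving $\varphi(Q)-Q=P$, where
$\varphi$ is the Frobenius automorphism and $P$ is an unramified $2$-torsion
point. The inclusion gives the lower bound. It also gives the upper bound,
because its index is automatically $[\cO_v:2\cO_v]$, and the product of these
numbers is $2^{[K:\QQ]}$.

The tools are not new, and the closest earlier argument is Schaefer's. He
bounds the index of the unramified part of a Selmer group by a product of local
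indices, and computes the latter from the image of $\varphi-1$ using N\'eron
models \cite[\S\S3--4]{Sch96}. Our Lemma~\ref{lemma:lang} is a familiar form of
Lang's theorem \cite{Lang}; compare \cite[Proposition~I.3.8]{Milne}. The local
inclusion for odd Tamagawa number is contained in
\cite[Proposition~2.7]{Ces} when the residue characteristic is odd or the
reduction is semistable. What we add is that this one mechanism, applied to
Weierstrass equations that need not be minimal, covers all four local
hypotheses of \cite{BPT} and yields both bounds. The results just mentioned are
not assumed below. The inequalities rest only on the standard description of
$2$-descent, textbook facts on local fields and reduction, and class field
theory. As in \cite{BPT}, the assertion on root numbers also needs the
$2$-parity theorem over $\QQ$.

Section~\ref{sec:local} proves the local inclusion
(Theorem~\ref{thm:local}), and Section~\ref{sec:global} deduces
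Theorem~\ref{thm:bound} from it. Section~\ref{sec:general} records that the
same proof works over any number field and under weaker hypotheses above $2$.
Section~\ref{sec:examples} illustrates the local hypotheses.

\section{The Kummer map and unramified classes}\label{sec:local}

Let $K$ be a field of characteristic zero and $E:y^2=F(x)$ an elliptic curve
over $K$, with $F$ a monic cubic. Put $A_K=K[T]/(F(T))$. The Kummer map
\[
  \delta_K:E(K)/2E(K)\hookrightarrow H^1(K,E[2])
\]
sends a point $R$ to the class of the cocycle $\sigma\mapsto\sigma(Q)-Q$, where
$2Q=R$. We write $\delta_K(E)$ for its image.

Let $\Asq$ be the kernel of the norm
$\norm:A_K^\times/(A_K^\times)^2\to K^\times/(K^\times)^2$. There is an
isomorphism
\begin{equation}\label{eq:descent}
  H^1(K,E[2])\simeq\Asq,
\end{equation}
compatible with extensions of the field $K$, under which $\delta_K(R)$ is the
class of $x(R)-T$ whenever $2R\neq0$ (see \cite[p.~240]{Cassels} or
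\cite[Theorems~1.1 and~1.2]{Sch95}). We identify the two groups.

\subsection{The archimedean case}

\begin{lemma}\label{lemma:arch}
  If $K=\CC$, or if $K=\RR$ and $F$ has only one real root, then $\delta_K(E)$
  is trivial. If $K=\RR$ and $F$ has real roots $\theta_1<\theta_2<\theta_3$,
  then $\delta_K(E)$ consists of the two classes whose signs at
  $(\theta_1,\theta_2,\theta_3)$ are $(+,+,+)$ and $(+,-,-)$.
\end{lemma}
\begin{proof}
  In the first two cases $\Asq$ is itself trivial. In the third, every coset of
  $2E(\RR)$ is infinite, so it contains a point $R$ with $2R\ne0$. The
  $x$-coordinates of such points fill the intervals $(\theta_3,\infty)$ and
  $(\theta_1,\theta_2)$, on which $x-T$ has the stated signs.
\end{proof}

\subsection{The \texorpdfstring{$p$}{p}-adic case}

Now let $K$ be a finite extension of $\QQ_p$, with ring of integers $\cO$,
uniformizer $\pi$ and residue field $k$. The following conditions are those of
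\cite[Definition~1.6]{BPT}.

\begin{defi}\label{defi:dagger}
  The curve $E$ satisfies $(\dagger)$ if $F\in\cO[x]$ and at least one of the
  following holds:
  \begin{enumerate}
  \item[($\dagger$.i)] $A_K$ is a field;
  \item[($\dagger$.ii)] $\cO[T]/(F(T))$ is the ring of integers of $A_K$;
  \item[($\dagger$.iii)] $p>2$, and the subgroup $E_0(K)$ of points with
    non-singular reduction has odd index in $E(K)$;
  \item[($\dagger$.iv)] $p=2$, the extension $K/\QQ_2$ is unramified, and $E$
    has good reduction.
  \end{enumerate}
\end{defi}

Of the last two conditions we only use a common consequence:
\begin{enumerate}
\item[$(\ddagger)$] the index $[E(K):E_0(K)]$ is odd for some Weierstrass
  equation of $E$ with coefficients in $\cO$.
\end{enumerate}
In case ($\dagger$.iv), a minimal equation gives index $1$.

Let $K^{\ur}$ be the maximal unramified extension of $K$, let $\Kb$ be its
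completion, and let $\varphi$ be the Frobenius automorphism of both fields. The
subfield of $\Kb$ fixed by $\varphi$ is $K$, and the elements of $\Kb$ that are
algebraic over $K$ are those of $K^{\ur}$. Put $M=E(K^{\ur})[2]$ and
\[
  H^1_{\ur}(K,E[2])=\ker\bigl(H^1(K,E[2])\to H^1(K^{\ur},E[2])\bigr).
\]
By inflation and restriction this kernel is $H^1(\Gal(K^{\ur}/K),M)$. Hence
evaluating cocycles at $\varphi$ gives an isomorphism
\cite[Chapter~XIII, \S1]{Serre}
\begin{equation}\label{eq:unr}
  H^1_{\ur}(K,E[2])\simeq M/(\varphi-1)M.
\end{equation}

\begin{lemma}\label{lemma:count}
  We have $|\delta_K(E)|=[\cO:2\cO]\cdot|H^1_{\ur}(K,E[2])|$.
\end{lemma}
\begin{proof}
  The kernel and the cokernel of $\varphi-1$ on the finite group $M$ have equal
  order, so \eqref{eq:unr} gives $|H^1_{\ur}(K,E[2])|=|E(K)[2]|$. On the other
  hand, $E(K)$ has a subgroup of finite index isomorphic to $\cO$
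  \cite[Proposition~VII.6.3]{Sil1}. By the snake lemma, the ratio
  $|X/2X|/|X[2]|$ does not change when an abelian group $X$ is replaced by a
  subgroup of finite index. Thus $|E(K)/2E(K)|=[\cO:2\cO]\cdot|E(K)[2]|$.
\end{proof}

Fix any Weierstrass equation of $E$ with coefficients in $\cO$, minimal or not.
Its smooth locus is a group scheme over $\cO$ \cite[Theorem~IV.5.3]{Sil2}, whose
special fibre $\tilde E_{\mathrm{ns}}$ is the non-singular part of the reduced
cubic. Its points over the ring of integers of $\Kb$ form the group
$E_0=E_0(\Kb)$. For $n\ge1$, let $E_n\subset E_0$ be the kernel of reduction
modulo $\pi^n$. Completeness and Hensel's lemma give the usual isomorphisms
\begin{equation}\label{eq:filtration}
  E_0\simeq\varprojlim E_0/E_n,\qquad
  E_0/E_1\simeq\tilde E_{\mathrm{ns}}(\bar k),\qquad
  E_n/E_{n+1}\simeq\bar k\quad(n\ge1).
\end{equation}
The last one is induced by $(x,y)\mapsto-\pi^{-n}x/y$. All of them commute with
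$\varphi$.

\begin{lemma}\label{lemma:lang}
  The map $\varphi-1:E_0(\Kb)\to E_0(\Kb)$ is surjective.
\end{lemma}
\begin{proof}
  By \eqref{eq:filtration}, each quotient $E_n/E_{n+1}$ with $n\ge0$ is the group
  of $\bar k$-points of a connected one-dimensional algebraic group over $k$. On
  it, $\varphi-1$ is an algebraic endomorphism whose kernel is the finite group
  of $k$-points. Its image is then a closed subgroup of dimension one, so it is
  the whole group. Given $P\in E_0$, we can therefore choose $Q_n\in E_n$
  successively so that
  \[
    P-(\varphi-1)(Q_0+\dots+Q_n)\in E_{n+1}.
  \]
  The sum $Q=\sum_nQ_n$ converges in $E_0$, and $(\varphi-1)Q=P$.
\end{proof}

\begin{thm}\label{thm:local}
  If $E$ satisfies $(\dagger)$ or $(\ddagger)$, then $H^1_{\ur}(K,E[2])$ is a
  subgroup of $\delta_K(E)$ of index $[\cO:2\cO]$.
\end{thm}
\begin{proof}
  By Lemma~\ref{lemma:count}, only the inclusion has to be proved. It is enough
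  to show that
  \begin{equation}\label{eq:key}
    M\subset(\varphi-1)E(\Kb).
  \end{equation}
  Indeed, let an unramified class correspond to $P\in M$ under \eqref{eq:unr},
  and write $P=\varphi(Q)-Q$ with $Q\in E(\Kb)$. As $2P=0$, the point $R=2Q$ is
  fixed by $\varphi$, so $R\in E(K)$. Then $Q$ is algebraic over $K$, so
  $Q\in E(K^{\ur})$. The cocycle $\sigma\mapsto\sigma(Q)-Q$ thus factors through
  $\Gal(K^{\ur}/K)$ and takes the value $P$ at $\varphi$. Hence the given class
  is $\delta_K(R)$. We now check \eqref{eq:key}.

  \smallskip
  \emph{Case} ($\dagger$.i). The kernel of $\varphi-1$ on $M$ is $E(K)[2]=0$.
  Since $M$ is finite, $M=(\varphi-1)M$.

  \smallskip
  \emph{Case} ($\dagger$.ii). We use the equation $y^2=F(x)$. Let
  $(\theta,0)\in M$. The field $L=K(\theta)$ is a factor of $A_K$, so its ring of
  integers $\cO_L$ is a direct factor of $\cO[T]/(F)$. Reducing modulo $\pi$, we
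  see that $\cO_L/\pi\cO_L$ is the local factor $k[T]/(g^m)$ of $k[T]/(\bar F)$,
  where $g$ is the minimal polynomial of $\bar\theta$ and $m$ is its
  multiplicity in $\bar F$. But $L/K$ is unramified, so this ring is a field and
  $m=1$. Hence $\bar F'(\bar\theta)\ne0$, and $(\theta,0)$ has non-singular
  reduction. So $M\subset E_0(\Kb)$, and Lemma~\ref{lemma:lang} gives
  \eqref{eq:key}.

  \smallskip
  \emph{Case} $(\ddagger)$, which includes ($\dagger$.iii) and ($\dagger$.iv).
  We use an equation for which the index is odd, and put
  $\Phi=E(\Kb)/E_0(\Kb)$. If the class of $Q$ in $\Phi$ is fixed by $\varphi$,
  then Lemma~\ref{lemma:lang} gives $Q'\in E_0(\Kb)$ with
  $(\varphi-1)Q=(\varphi-1)Q'$, so that $Q-Q'\in E(K)$. The subgroup of $\Phi$
  fixed by $\varphi$ is therefore $E(K)/E_0(K)$, which has odd order. The image
  of $M$ in $\Phi$ is a finite $2$-group stable under $\varphi$, so $\varphi-1$
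  is injective on it, hence surjective. This means that
  $M\subset(\varphi-1)M+E_0(\Kb)$, and Lemma~\ref{lemma:lang} again gives
  \eqref{eq:key}.
\end{proof}

\section{Selmer groups and class groups}\label{sec:global}

Let $K$ be a number field and $E:y^2=F(x)$ an elliptic curve over $K$. The
assumptions of \cite[Hypotheses~2.1]{BPT} are the following.

\begin{hypos}\label{hypo}\leavevmode
  \begin{enumerate}
  \item The field $K$ has odd narrow class number.
  \item The group $E(K)[2]$ is trivial.
  \item The curve $E/K_v$ satisfies $(\dagger)$ at every finite place $v$ of $K$.
  \end{enumerate}
\end{hypos}

We assume (2) throughout, so that $A_K$ is a field, and we say where (1) and (3)
are used. For a place $v$ of $K$, write $\delta_v=\delta_{K_v}$ and let
$\res_v:H^1(K,E[2])\to H^1(K_v,E[2])$ be the restriction map.

\begin{defi}\label{defi:selmer}
  The $2$-Selmer group $\Sel_2(E)$ is the group of $c\in H^1(K,E[2])$ such that
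  $\res_v(c)\in\delta_v(E)$ for every place $v$. Its unramified analogue
  $\Sel_{\ur}(E)$ is the group of $c\in H^1(K,E[2])$ such that
  \[
    \res_v(c)\in
    \begin{cases}
      H^1_{\ur}(K_v,E[2])&\text{for every finite }v,\\
      \delta_v(E)&\text{for every archimedean }v.
    \end{cases}
  \]
\end{defi}

\begin{prop}\label{prop:index}
  If $E/K_v$ satisfies $(\dagger)$ or $(\ddagger)$ at every finite place $v$,
  then $\Sel_{\ur}(E)$ is a subgroup of $\Sel_2(E)$ of index at most
  $2^{[K:\QQ]}$.
\end{prop}
\begin{proof}
  By Theorem~\ref{thm:local} and the definitions, there is an exact sequence
  \[
    0\longrightarrow\Sel_{\ur}(E)\longrightarrow\Sel_2(E)\longrightarrow
    \prod_{v\text{ finite}}\delta_v(E)/H^1_{\ur}(K_v,E[2]).
  \]
  By the same theorem, the last group has order
  $\prod_v[\cO_v:2\cO_v]=[\cO_K:2\cO_K]=2^{[K:\QQ]}$, where $\cO_K$ and $\cO_v$
  are the rings of integers of $K$ and $K_v$.
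\end{proof}

It remains to express $\Sel_{\ur}(E)$ through a class group. This is a
translation by class field theory, and here we follow \cite[\S2]{BPT} and
\cite[\S2]{YY}; see also \cite[\S5]{Sch96}.

For a real place $v$ of $K$, let $\tilde v$ be the real place of $A_K$ given by
the smallest real root of $F$ in $K_v$. If $F$ has three real roots in $K_v$,
call $v$ \emph{split}, and let $\tilde v_2,\tilde v_3$ be the other two places
above $v$. We view real places as embeddings into $\RR$.

\begin{defi}\label{defi:Cl*}
  Call $\beta\in A_K^\times$ \emph{admissible} if
  $\tilde v_2(\beta)\,\tilde v_3(\beta)>0$ for every split real place $v$. The
  group $\Cl_*(A_K,E)$ is the group of fractional ideals of $A_K$ modulo the
  principal ideals that have an admissible generator.
\end{defi}

This is the group of \cite[Definition~2.8]{BPT}. It is a quotient of the narrow
class group $\Cl_+(A_K)$.

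For $\alpha\in A_K^\times$, let $\Sigma(\alpha)$ be the set of real places of
$A_K$ at which $\alpha$ is negative. Let $C_*(E)$ be the group of classes
$[\alpha]\in A_K^\times/(A_K^\times)^2$ such that
\begin{enumerate}
\item[(U)] $A_K(\sqrt\alpha)/A_K$ is unramified at every finite place, and
\item[(S)] $\Sigma(\alpha)$ is a (possibly empty) union of pairs
  $\{\tilde v_2,\tilde v_3\}$.
\end{enumerate}

\begin{lemma}\label{lemma:cft}
  We have $C_*(E)\simeq\Hom(\Cl_*(A_K,E),\{\pm1\})$.
\end{lemma}
\begin{proof}
  By class field theory \cite[\S\S5--6]{Tate}, the Artin symbol of
  $A_K(\sqrt\alpha)/A_K$ defines an isomorphism $[\alpha]\mapsto\chi_\alpha$ from
  the group of classes satisfying (U) onto $\Hom(\Cl_+(A_K),\{\pm1\})$, and the
  reciprocity law reads
  \[
    \chi_\alpha\bigl((\beta)\bigr)=\prod_{w\in\Sigma(\alpha)}\sign w(\beta)
    \qquad(\beta\in A_K^\times).
  \]
  If (S) holds, this product is $1$ for every admissible $\beta$, so
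  $\chi_\alpha$ factors through $\Cl_*(A_K,E)$. Conversely, suppose that the
  product is $1$ for every admissible $\beta$. By weak approximation we may
  prescribe the signs of $\beta$. Taking $\Sigma(\beta)=\{\tilde v\}$ shows that
  $\tilde v\notin\Sigma(\alpha)$. Taking
  $\Sigma(\beta)=\{\tilde v_2,\tilde v_3\}$ shows that $\Sigma(\alpha)$ contains
  both of these places or neither. Hence (S) holds.
\end{proof}

Let $C(K)$ be the group of $[a]\in K^\times/(K^\times)^2$ such that $a$ is
totally positive and $K(\sqrt a)/K$ is unramified at every finite place. By
class field theory, $C(K)\simeq\Hom(\Cl(K),\{\pm1\})$.

\begin{lemma}\label{lemma:norm}
  The norm maps $C_*(E)$ onto $C(K)$, and its kernel is $\Sel_{\ur}(E)$.
\end{lemma}
\begin{proof}
  For a finite place $v$, the algebra $A_K\otimes_KK_v^{\ur}$ is a product of
  fields. These are the maximal unramified extensions of the completions of
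  $A_K$ above $v$, each occurring at least once. So (U) says that $\alpha$ is a
  square in $A_K\otimes_KK_v^{\ur}$ for every finite $v$.

  For a class of square norm, \eqref{eq:descent} turns this into the conditions
  defining $\Sel_{\ur}(E)$ at the finite places, and Lemma~\ref{lemma:arch} turns
  (S) into the conditions at the archimedean places. This identifies the kernel.

  If $[\alpha]\in C_*(E)$, then $\norm(\alpha)$ is a square in every $K_v^{\ur}$
  by (U), and is totally positive by (S). So its class lies in $C(K)$. Finally,
  any $[a]\in C(K)$ satisfies (U) and (S) as a class of $A_K$, and its norm is
  $[a^3]=[a]$.
\end{proof}

\begin{thm}\label{thm:bound}
  If the number field $K$ and the elliptic curve $E/K$ satisfy
  Hypotheses~\ref{hypo}, then
  \[
    \dim_{\FF_2}\Cl_*(A_K,E)[2]\le\dim_{\FF_2}\Sel_2(E)
    \le\dim_{\FF_2}\Cl_*(A_K,E)[2]+[K:\QQ].
  \]
  For $K=\QQ$, the group $\Cl_*(A_K,E)[2]$ and the root number of $E$ together
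  determine the order of $\Sel_2(E)$.
\end{thm}
\begin{proof}
  By hypothesis (1) the group $C(K)$ is trivial, so $\Sel_{\ur}(E)=C_*(E)$ by
  Lemma~\ref{lemma:norm}. Since $\Cl_*(A_K,E)$ is finite, Lemma~\ref{lemma:cft}
  shows that this group has dimension $\dim_{\FF_2}\Cl_*(A_K,E)[2]$. Both
  inequalities now follow from hypothesis (3) and Proposition~\ref{prop:index}.

  For $K=\QQ$ they leave two consecutive values for the dimension of
  $\Sel_2(E)$. The $2$-parity theorem \cite[Theorem~1.5]{Monsky} says that the
  root number of $E/\QQ$ is $(-1)^s$, where
  $s=\dim_{\FF_2}\Sel_2(E)-\dim_{\FF_2}E(\QQ)[2]$. As $E(\QQ)[2]=0$, the root
  number selects one of the two values.
\end{proof}

\section{Application to general number fields}\label{sec:general}

Hypothesis (1) served only to make $C(K)$ trivial, and
Theorem~\ref{thm:local} allows an odd Tamagawa number in any residue
characteristic. We have therefore proved a little more.

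\begin{thm}\label{thm:general}
  Let $K$ be any number field and $E/K$ an elliptic curve with $E(K)[2]=0$.
  Suppose that at each finite place $E$ satisfies $(\dagger)$ or has odd
  Tamagawa number. Then
  \[
    n\le\dim_{\FF_2}\Sel_2(E)\le n+[K:\QQ],
  \]
  where $n=\dim_{\FF_2}\Cl_*(A_K,E)[2]-\dim_{\FF_2}\Cl(K)[2]$.
\end{thm}
\begin{proof}
  Lemmas~\ref{lemma:cft} and~\ref{lemma:norm} give
  $\dim_{\FF_2}\Sel_{\ur}(E)=n$. An odd Tamagawa number means that $(\ddagger)$
  holds for a minimal equation, so Proposition~\ref{prop:index} applies.
\end{proof}

The removal of the class number hypothesis is due to Yoo and Yu
\cite[Theorem~1.6]{YY}, who express the same number $n$ through slightly
different class groups. Their criterion for good reduction above $2$
\cite[Theorem~1.11]{YY} has additional conditions in the supersingular case.
Theorem~\ref{thm:general} shows that these are not needed for the bounds.

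\section{Examples}\label{sec:examples}

\begin{exm}
  The curve $y^2=x(x^2-x+1)$ over $\QQ_2$ satisfies ($\dagger$.ii), because the
  cubic has discriminant $-3$. The equation has discriminant $-48$, so it is
  minimal. The point $(1,1)$ has singular reduction and its double $(0,0)$ does
  not, so the Tamagawa number is even. Thus ($\dagger$.ii) does not reduce to
  the case of odd Tamagawa number.
\end{exm}

\begin{exm}
  The equation $y^2=x^3+1$ over $\QQ_2(\sqrt[3]{2})$ satisfies ($\dagger$.ii) but
  is not minimal: the substitution $x=\sqrt[3]{4}\,X$, $y=2Y+1$ turns it into
  $Y^2+Y=X^3$. This is why Lemma~\ref{lemma:lang} is stated for all integral
  equations.
\end{exm}

\begin{exm}
  The curve $y^2+y=x^3-x^2$ has discriminant $-11$. Over a number field $K$ in
  which $11$ is unramified, all its Tamagawa numbers equal $1$. If moreover
  $E(K)[2]=0$, then Theorem~\ref{thm:general} applies, whatever the class group
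  of $K$ and the ramification of $2$.
\end{exm}

\end{document}
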